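\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Self-shrinkers with constant scalar curvature]
{Properly immersed self-shrinkers \\ with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020~{\em Mathematics Subject Classification.}~primary 53E10, secondary 53C24, 53C42}

\begin{document}

\begin{abstract}
We study self-shrinkers of the mean curvature flow in $\mathbb{E}^{n+1}$
with {\it constant scalar curvature}.
We show that every {\it properly immersed} one is a hyperplane, a round sphere, a round cylinder,
or a cylinder over an Abresch--Langer curve.
Nothing is assumed about the dimension, the sign of the constant,
or the size of the second fundamental form.
This solves the classification problem for complete self-shrinkers
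with constant scalar curvature and polynomial volume growth.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let ${\bf x} : M \rightarrow \mathbb{E}^{n+1}$ $(n \geq 2)$ be a connected immersed hypersurface
without boundary in Euclidean space.
Write $\nu$ for a local unit normal, $A = d\nu$ for the shape operator,
$\kappa_1, \dots, \kappa_n$ for its eigenvalues and $H$ for its trace.
By the Gauss equation, the scalar curvature of $M$ is
\begin{equation}\label{gauss}
R = H^2 - |A|^2 = 2 \sum_{i<j} \kappa_i \kappa_j .
\end{equation}
One calls $M$ a {\it self-shrinker} if
\begin{equation}\label{shrinker}
H = \frac{1}{2} \langle {\bf x}, \nu \rangle ,
\end{equation}
or equivalently, if the hypersurfaces $M_t = \sqrt{-t}\, M$ $(t < 0)$ move by mean curvature.
The simplest examples are the {\it generalized cylinders}
$\mathbb{S}^m(\sqrt{2m}) \times \mathbb{E}^{n-m}$ $(0 \leq m \leq n)$,
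where $m = 0$ stands for a hyperplane through the origin,
and the products $\Gamma \times \mathbb{E}^{n-1}$ with a self-shrinking plane curve $\Gamma$.
The closed curves $\Gamma$ were determined in \cite{AL}, and are called {\it Abresch--Langer curves}.

All these examples have constant scalar curvature,
and one expects that there are no others (cf.~\cite{Guo}, \cite{LSY}):

\begin{conj}
A complete self-shrinker in $\mathbb{E}^{n+1}$ with constant scalar curvature
is a generalized cylinder or a product $\Gamma \times \mathbb{E}^{n-1}$.
\end{conj}

This is an extrinsic counterpart of H.-D.~Cao's conjecture
on gradient shrinking Ricci solitons with constant scalar curvature (cf.~\cite{CZ2}).
It is known to hold in the following cases:
(a) $M$ is compact, by Guo~\cite{Guo};
(b) $R \geq 0$, by Luo--Sun--Yin~\cite{LSY};
(c) $n = 2$, by (b) and Hilbert's theorem.
What remains is to exclude a {\it negative} constant for $n \geq 3$.
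Hilbert's theorem has no analogue there,
since Okayasu~\cite{Okayasu} found complete Euclidean hypersurfaces
of constant negative scalar curvature.

The self-shrinkers which arise from singularities of compact flows have polynomial volume growth,
and this is the class in which the classification theorems of
Huisken~\cite{Huisken2} and Colding--Minicozzi~\cite{CM} are set.
We consider Conjecture~1 in the same class:

\begin{conj}
Conjecture~$1$ holds for self-shrinkers with {\rm polynomial volume growth}.
\end{conj}

By Ding--Xin~\cite{DX} and Cheng--Zhou~\cite{CZ1},
a self-shrinker is complete with polynomial volume growth exactly when it is {\it properly immersed},
that is, when ${\bf x}^{-1}(C)$ is compact for each compact $C \subset \mathbb{E}^{n+1}$.
The following theorem therefore proves Conjecture~2 in every dimension.
The case of Conjecture~1 in which $R < 0$ and the immersion is not proper is not settled here.

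\begin{thm}\label{main}
Let $M$ be a {\rm properly immersed} self-shrinker in $\mathbb{E}^{n+1}$ with constant scalar curvature.
Then, up to a rotation, ${\bf x}(M)$ is a generalized cylinder
or the product of an Abresch--Langer curve and $\mathbb{E}^{n-1}$.
\end{thm}

The new step is the following result, which has no curvature hypothesis.

\begin{thm}\label{convex}
On every properly immersed self-shrinker $M$ in $\mathbb{E}^{n+1}$
there are points $p_j$, with unit normals $\nu_j$ at $p_j$,
along which all the principal curvatures converge to {\rm finite nonnegative} limits.
In particular, $\sup_M R \geq 0$.
\end{thm}

It applies equally to the other elementary symmetric functions $\sigma_k$ of the principal curvatures.

\begin{cor}\label{higher}
Let $M$ be an oriented, properly immersed self-shrinker in $\mathbb{E}^{n+1}$, and let $2 \leq k \leq n$.
If $\sigma_k$ is a nonzero constant, then, up to a rotation,
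${\bf x}(M) = \mathbb{S}^m(\sqrt{2m}) \times \mathbb{E}^{n-m}$ with $k \leq m \leq n$.
\end{cor}

For $k \geq 3$ the constant must be assumed nonzero,
because $\sigma_k$ vanishes on the product of any self-shrinking surface with $\mathbb{E}^{n-2}$.

The model for Theorem~\ref{convex} is the maximum principle of Omori~\cite{Omori}:

{\it On a complete manifold $(M, g)$ with sectional curvature bounded below,
every smooth function $u$ which is bounded above admits points $p_j$ with
$|\nabla u|(p_j) \leq 1/j$ and $\nabla^2 u(p_j) \leq g/j$.}

If $M$ lies in a half-space and $|A|$ is bounded,
this principle applied to a height function gives the desired points at once.
Neither hypothesis is available to us.
The second one matters, for a lower bound $\kappa_i \geq - \varepsilon$
gives no lower bound for (\ref{gauss}) unless $H$ is bounded above,
and (\ref{shrinker}) only gives $|H| \leq |{\bf x}|/2$.

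We deal with both points by working with the whole flow $M_t$.
A blow-up of this flow at a point of time $0$ is a limit of its translates,
a fact used by L.~Wang~\cite{Wang} to study the ends of self-shrinkers.
Federer's dimension reduction, in the parabolic form due to White~\cite{White},
then provides translates $M_t - y_i$ which converge to a shrinking set contained in a slab.
The convergence need not be smooth, so we return to $M$ and maximize
$$
F(p, t) := \langle \sqrt{-t}\, {\bf x}(p) - y_i, e \rangle
- \varepsilon\, | \sqrt{-t}\, {\bf x}(p) - y_i - z |^2 + K t
$$
locally in both variables.
Here $e$ is normal to the slab, $z$ is a fixed point of it, and $K$ does not depend on $\varepsilon$.
The Hessian in $p$ gives $\kappa_i \geq - 8 \varepsilon$,
and the derivative in $t$ gives the missing bound $H \leq 4K$.

In Section~2 we fix notation and prove two lemmas,
on the case $R \geq 0$ and on limits of translates.
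In Section~3 we prove the results stated above.

\section{\bf Preliminaries}\label{Pre}

From now on, $M$ is a properly immersed self-shrinker
with induced metric $g$ and Levi-Civita connection $\nabla$,
and $D$ is the Euclidean derivative.
We also regard $A$ as a symmetric bilinear form, so that
\begin{equation}\label{hess}
D_X Y = \nabla_X Y - A(X, Y) \nu, \qquad \nabla^2 {\bf x} = - A \otimes \nu .
\end{equation}
Since (\ref{shrinker}) is an analytic elliptic equation, $M$ is real analytic.
Put
$$
w := e^{- |{\bf x}|^2/4}, \qquad
\mathcal{L} := \Delta - \tfrac{1}{2} \nabla_{{\bf x}^{\top}} = w^{-1} {\rm div} (w \nabla\, \cdot\, ).
$$
By \cite{DX}, $M$ has polynomial volume growth,
so every polynomial in $|{\bf x}|$ is integrable against $w$.
Differentiating (\ref{shrinker}) twice and using the Codazzi equation, one finds
$\nabla^2 H = \frac{1}{2} \nabla_{{\bf x}^{\top}} A + \frac{1}{2} A - H A^2$.
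With Simons' identity $\Delta A = \nabla^2 H + H A^2 - |A|^2 A$, this gives the familiar equations
\begin{equation}\label{simons}
\mathcal{L} A = \big( \tfrac{1}{2} - |A|^2 \big) A, \qquad
\mathcal{L} H = \big( \tfrac{1}{2} - |A|^2 \big) H .
\end{equation}

The first lemma is proved by the argument of Huisken~\cite{Huisken1}, \cite{Huisken2}
and Colding--Minicozzi~\cite{CM} for mean convex self-shrinkers, with a cut-off at the zeros of $H$.
For constant $R$ it is contained in \cite{LSY}, and we claim no novelty for it.

\begin{lemm}\label{nonneg}
If $R \geq 0$ on $M$, then, up to a rotation, ${\bf x}(M)$ is a generalized cylinder
or the product of an Abresch--Langer curve and $\mathbb{E}^{n-1}$.
\end{lemm}

\begin{proof}
By (\ref{gauss}), $|A| \leq |H|$.
If $H \equiv 0$, then $M$ is a hyperplane, which contains the origin by (\ref{shrinker}).
Otherwise, let $\Omega$ be a component of $\{ H \neq 0 \}$, oriented so that $H > 0$.
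On $\Omega$, the tensor $B := A/H$ has trace $1$ and $|B| \leq 1$, and (\ref{simons}) gives
$$
{\rm div} (w H^2 \nabla B) = w\, (H \mathcal{L} A - A\, \mathcal{L} H) = 0 .
$$
Let $\phi$ be Lipschitz with compact support in $\Omega$.
Pairing the last equation with $\phi^2 B$, integrating by parts
and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{cacc}
\int_{\Omega} \phi^2 H^2 |\nabla B|^2 w \leq 4 \int_{\Omega} |\nabla \phi|^2 H^2 w .
\end{equation}
By properness we may take $\phi = \phi_{\rho} \eta_{\delta}$ with $\rho, \delta > 0$, where
$$
\phi_{\rho} := (1 - |{\bf x}|^2/\rho^2)_+ , \qquad \eta_{\delta} := (1 - \delta/H)_+ .
$$
The function $H |\nabla \eta_{\delta}|$ is at most $|\nabla H|$,
and tends to $0$ at each point of $\Omega$ as $\delta \searrow 0$.
Also $|\nabla \phi_{\rho}| \leq 2/\rho$ and $H \leq |{\bf x}|/2$.
Letting $\delta \searrow 0$ in (\ref{cacc}), we therefore get
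$$
\int_{\Omega} \phi_{\rho}^2 H^2 |\nabla B|^2 w \leq \frac{4}{\rho^2} \int_M |{\bf x}|^2 w .
$$
Since $\rho$ is arbitrary, $\nabla B = 0$ on $\Omega$.
Thus $B$ has constant rank, and the Codazzi equation for $A = HB$ becomes
\begin{equation}\label{codazzi}
(XH)\, BY = (YH)\, BX \quad {\rm for\ all\ tangent\ vectors}\ X, Y .
\end{equation}

Suppose that the rank is at least $2$.
Then (\ref{codazzi}) forces $H$ to be constant on $\Omega$.
Hence $\Omega$ is closed, so $\Omega = M$ and $\nabla A = 0$.
A complete nonflat Euclidean hypersurface with parallel shape operator
is a round sphere or a round cylinder \cite{Lawson},
and (\ref{shrinker}) fixes its radius and its position.

Suppose that the rank is $1$.
The distribution $\ker B = \ker A$ is parallel for $\nabla$, and so by (\ref{hess}) also for $D$.
It is thus a fixed $(n-1)$-dimensional subspace $W \subset \mathbb{E}^{n+1}$.
By analyticity, $W$ is tangent to $M$ everywhere.
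Since $M$ is complete, it is the product of $W$
and a properly immersed self-shrinking curve $\Gamma$ in $W^{\perp}$.
Differentiating (\ref{shrinker}) along $\Gamma$ shows that $Hw$ is constant, and this constant is not zero.
As $|H| \leq |{\bf x}|/2$, the curve is bounded, and by properness it is closed.
\end{proof}

Next we recall some facts on weak solutions.
By a {\it flow} we mean an $n$-dimensional integral Brakke flow
$\mathcal{M} = (\mu_t)_{t<0}$ in $\mathbb{E}^{n+1}$ such that
\begin{equation}\label{ratio}
\mu_t({\bf B}_r(y)) \leq \Lambda r^n \quad {\rm for\ all}\ \ t < 0,\ r > 0,\ y \in \mathbb{E}^{n+1},
\end{equation}
where ${\bf B}_r(y)$ is the Euclidean ball and $\Lambda$ is a fixed constant.
Its {\it track} $Z(\mathcal{M})$ is the closure of $\{ (\xi, t)\ |\ \xi \in {\rm spt}\, \mu_t \}$
in $\mathbb{E}^{n+1} \times (-\infty, 0]$.
For $t < s \leq 0$, set
$$
G_{y,s}(\xi, t) := (4 \pi (s-t))^{-n/2} e^{- |\xi - y|^2/4(s-t)}, \qquad
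\Phi_{\mathcal{M}}(y, s; t) := \int G_{y,s}(\cdot, t)\, d\mu_t .
$$
Huisken's monotonicity formula \cite{Huisken1}, \cite{Ilmanen2} states that, for $t_1 < t_2 < s$,
\begin{equation}\label{mono}
\Phi_{\mathcal{M}}(y, s; t_1) - \Phi_{\mathcal{M}}(y, s; t_2)
\geq \int_{t_1}^{t_2}\!\! \int \Big| {\bf H} + \frac{(\xi - y)^{\perp}}{2(s-t)} \Big|^2 G_{y,s}\, d\mu_t\, dt ,
\end{equation}
where ${\bf H}$ is the generalized mean curvature vector.
The limit of $\Phi_{\mathcal{M}}(y, s; t)$ as $t \nearrow s$ is the {\it density} $\Theta_{\mathcal{M}}(y, s)$.
A flow is {\it self-similar} if it is invariant under the dilations
$(\xi, t) \mapsto (\lambda \xi, \lambda^2 t)$, $\lambda > 0$.
We use the following standard results (see \cite{Ilmanen1}, \cite{Ilmanen2}, \cite{White}).

\begin{enumerate}
\item[(i)]
Every sequence of flows has a subsequence which converges to a flow,
in the sense of Radon measures at every $t < 0$.
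\item[(ii)]
If $\mathcal{M}_j \rightarrow \mathcal{M}$ and $(y_j, s_j) \rightarrow (y, s)$, then
$\limsup \Theta_{\mathcal{M}_j}(y_j, s_j) \leq \Theta_{\mathcal{M}}(y, s)$.
\item[(iii)]
$\Theta_{\mathcal{M}} \geq 1$ on $Z(\mathcal{M})$, and $\Theta_{\mathcal{M}} = 0$ elsewhere.
\item[(iv)]
Let $\mathcal{M}'$ be a {\it tangent flow} of $\mathcal{M}$ at $(y, 0)$, that is,
a limit of the images of $\mathcal{M}$ under
$(\xi, t) \mapsto (\lambda_j (\xi - y), \lambda_j^2 t)$ with $\lambda_j \rightarrow \infty$.
Then $\mathcal{M}'$ is self-similar, and $\Theta_{\mathcal{M}'}(0, 0) = \Theta_{\mathcal{M}}(y, 0)$.
\end{enumerate}

For closed sets we write $Z_j \rightarrow Z$ if, within the region $\{ t < 0 \}$,
each point of $Z$ is the limit of a sequence of points $X_j \in Z_j$,
and each accumulation point of a sequence of points $X_j \in Z_j$ lies in $Z$.
This is local Hausdorff convergence in $\{ t < 0 \}$, and it is metrizable.
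If $\mathcal{M}_j \rightarrow \mathcal{M}$, then $Z(\mathcal{M}_j) \rightarrow Z(\mathcal{M})$.
Indeed, the first requirement follows from the convergence of the measures,
and the second from (ii) and (iii).

Let $\mathcal{M}_0$ consist of the area measures of $M_t = \sqrt{-t}\, M$, counted with multiplicity.
Formula (\ref{mono}) holds for it by polynomial volume growth,
and letting $t_1 \rightarrow -\infty$ gives
$\Phi_{\mathcal{M}_0}(y, s; t) \leq (4\pi)^{-n/2} \int_M w$ for all $y$, all $t < 0$ and all $s > t$.
Taking $s = t + r^2$, we see that (\ref{ratio}) holds for some $\Lambda$, which we now fix.
Thus $\mathcal{M}_0$ is a self-similar flow.
By properness,
\begin{equation}\label{track}
Z(\mathcal{M}_0) \cap \{ t < 0 \} = \{ (\sqrt{-t}\, {\bf x}(p), t)\ |\ p \in M,\ t < 0 \} .
\end{equation}

\begin{lemm}\label{slab}
There exist a nonempty closed set $\Sigma \subset \mathbb{E}^{n+1}$, a unit vector $e$
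and points $y_i \in \mathbb{E}^{n+1}$ such that $\langle \cdot, e \rangle$ is bounded on $\Sigma$ and
\begin{equation}\label{limit}
Z(\mathcal{M}_0) - (y_i, 0)\ \rightarrow\ Z := \{ (\sqrt{-t}\, \xi, t)\ |\ \xi \in \Sigma,\ t < 0 \} .
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal{S}$ be the class of nonzero self-similar flows
whose track is a limit of spatial translates of $Z(\mathcal{M}_0)$.
It contains $\mathcal{M}_0$.
Choose $\mathcal{M} = (\mu_t) \in \mathcal{S}$ and a linear subspace $V$
such that all $\mu_t$ are invariant under translations in $V$,
with $\dim V$ as large as possible.
By (\ref{ratio}), $V \neq \mathbb{E}^{n+1}$.
The set $\Sigma := {\rm spt}\, \mu_{-1}$ is nonempty and satisfies (\ref{limit}) for suitable $y_i$.
It suffices to show that $\Sigma \cap V^{\perp}$ is bounded,
for then any unit vector $e \in V^{\perp}$ will do.

Assume the contrary.
Then there are $\xi_j \in \Sigma \cap V^{\perp}$ with $|\xi_j| \rightarrow \infty$
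such that $\xi_j/|\xi_j|$ tends to a unit vector $y \in V^{\perp}$.
By self-similarity, $(\xi_j/|\xi_j|, - |\xi_j|^{-2}) \in Z(\mathcal{M})$.
Hence $(y, 0) \in Z(\mathcal{M})$, and $\Theta_{\mathcal{M}}(y, 0) \geq 1$.
Let $\mathcal{M}' = (\mu'_t)$ be a tangent flow of $\mathcal{M}$ at $(y, 0)$.
By (iv), it is nonzero and self-similar.
Since $\mathcal{M}$ is self-similar, its dilation by $\lambda_j$ about $(y, 0)$
is its translate by $- \lambda_j y$.
Therefore $\mathcal{M}'$ is invariant under $V$,
and a diagonal argument shows that $\mathcal{M}' \in \mathcal{S}$.

We claim that $\mathcal{M}'$ is also invariant in the direction $y$.
The density $\Theta_{\mathcal{M}}(\lambda y, 0)$ does not depend on $\lambda > 0$, so (ii) and (iv) give
$$
\Theta_{\mathcal{M}'}(y, 0) \geq \limsup_{j \rightarrow \infty} \Theta_{\mathcal{M}}((\lambda_j + 1) y, 0)
= \Theta_{\mathcal{M}}(y, 0) = \Theta_{\mathcal{M}'}(0, 0) .
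$$
On the other hand, $\Phi_{\mathcal{M}'}(0, 0; t)$ is constant by self-similarity, and
$$
\Phi_{\mathcal{M}'}(y, 0; t) = \Phi_{\mathcal{M}'}(y/\sqrt{-t}, 0; -1)
\rightarrow \Theta_{\mathcal{M}'}(0, 0) \quad {\rm as}\ \ t \rightarrow -\infty .
$$
Thus the nonincreasing function $\Phi_{\mathcal{M}'}(y, 0; t)$ is constant as well.
Applying (\ref{mono}) with both centers, we find for almost every $t$ that
$$
{\bf H} = \frac{\xi^{\perp}}{2t} = \frac{(\xi - y)^{\perp}}{2t} \qquad \mu'_t\text{-almost everywhere}.
$$
Hence $y^{\perp} = 0$ and $\langle {\bf H}, y \rangle = 0$.
For any $\psi \in C^1_c(\mathbb{E}^{n+1})$, the first variation formula now yields
$$
\int D_y \psi\, d\mu'_t = \int {\rm div}^{\top} (\psi y)\, d\mu'_t
= - \int \psi\, \langle {\bf H}, y \rangle\, d\mu'_t = 0 .
$$
This proves the claim for almost every $t$, and so for every $t$ by self-similarity.
But then $\mathcal{M}' \in \mathcal{S}$ is invariant under $V \oplus \mathbb{R} y$,
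contrary to the choice of $V$.
\end{proof}

\section{\bf Proof of Main Theorem}\label{Proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Take $\Sigma$, $e$, $y_i$ and $Z$ from Lemma~\ref{slab}, and write $Z_i := Z(\mathcal{M}_0) - (y_i, 0)$.
Fix a point $z \in \Sigma$, and set
$$
h := \sup_{\xi \in \Sigma} |\langle \xi, e \rangle|, \qquad K := h + 1 .
$$
Given $0 < \varepsilon \leq 1/(48K)$, put $\rho := \sqrt{3K/\varepsilon}$ and define
$$
f(\xi, t) := \langle \xi, e \rangle - \varepsilon |\xi - z|^2 + K t \quad {\rm on}\ \
Q := \overline{{\bf B}_{\rho}(z)} \times [-4, -1] .
$$
The spatial gradient of $f$ is $Df = e - 2 \varepsilon (\xi - z)$.
Since $2 \varepsilon \rho \leq 1/2$, we have
\begin{equation}\label{grad}
|Df| \geq \tfrac{1}{2} \quad {\rm on}\ \ Q .
\end{equation}

Let $P$ be the compact part of $\partial Q$ where $t = -4$ or $|\xi - z| = \rho$.
On $Z \cap Q$ we have $\langle \xi, e \rangle \leq 2h$,
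and on $P$ we have $- \varepsilon |\xi - z|^2 + Kt \leq -4K$.
Hence
$$
f \leq 2h - 4K = - h - K - 3 \quad {\rm on}\ \ Z \cap P .
$$
On the other hand, $f(z, -1) \geq - h - K$.
So, for $t$ slightly less than $-1$, the point $(\sqrt{-t}\, z, t) \in Z$
lies in the interior of $Q$, and $f > - h - K - 1$ there.
By (\ref{limit}), we can therefore fix $i$ so large that
$f < - h - K - 2$ on $Z_i \cap P$, while $f > - h - K - 2$ somewhere on $Z_i \cap Q$.
Then the maximum of $f$ on the compact set $Z_i \cap Q$ is attained outside $P$.

By (\ref{track}), a maximum point has the form $(\tau {\bf x}(p) - y_i, t_0)$,
where $p \in M$, $t_0 \in (-4, -1]$ and $\tau := \sqrt{-t_0} \in [1, 2)$.
Consequently, the smooth function
$$
F(q, t) := f(\sqrt{-t}\, {\bf x}(q) - y_i, t)
$$
has a local maximum at $(p, t_0)$ relative to $M \times (-4, -1]$.
It follows that
\begin{equation}\label{max}
\nabla F = 0, \qquad \nabla^2 F \leq 0, \qquad \partial_t F \geq 0 \quad {\rm at}\ \ (p, t_0) .
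\end{equation}
The first condition says that $Df$, evaluated at the maximum point, is normal to $M$ at $p$.
By (\ref{grad}), we may choose $\nu := Df/|Df|$ as the unit normal at $p$.
Then (\ref{hess}) and (\ref{shrinker}) give, at $(p, t_0)$,
\begin{equation}\label{derivatives}
\begin{cases}
\ \ \nabla^2 F = - 2 \varepsilon \tau^2 g - \tau\, |Df|\, A, \\[1mm]
\ \ \partial_t F = K - \dfrac{1}{2\tau} \langle Df, {\bf x} \rangle = K - \dfrac{|Df|}{\tau}\, H .
\end{cases}
\end{equation}
Combining (\ref{grad}), (\ref{max}) and (\ref{derivatives}), we obtain
$$
A \geq - 8 \varepsilon g, \qquad H \leq 4K \quad {\rm at}\ \ p .
$$
Hence every principal curvature at $p$ lies in the interval
$$
[\, - 8 \varepsilon,\ 4K + 8 (n-1) \varepsilon \,] .
$$
The constant $K$ does not depend on $\varepsilon$.
Taking a sequence $\varepsilon_j \searrow 0$ and passing to a subsequence,
we get points $p_j$ and normals $\nu_j$ along which the principal curvatures converge to limits in $[0, 4K]$.
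By (\ref{gauss}), $\lim R(p_j) \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $R$ is constant, Theorem~\ref{convex} gives $R \geq 0$.
The conclusion follows from Lemma~\ref{nonneg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{higher}]
Let $p_j$ and $\nu_j$ be as in Theorem~\ref{convex}.
After passing to a subsequence and reversing the orientation if necessary,
we may assume that each $\nu_j$ agrees with the global unit normal.
The limiting principal curvatures are nonnegative, and their $\sigma_k$ is the given nonzero constant.
So this constant is positive, and at least $k$ of the limits are positive.
Hence the open set
$$
U := \{ p \in M\ |\ \sigma_1(p) > 0, \dots, \sigma_k(p) > 0 \}
$$
contains $p_j$ for large $j$.
We now argue as Montiel--Ros~\cite{MR} do at an elliptic point of a compact hypersurface.
On $U$, Maclaurin's inequalities give
$$
\sigma_l \Big/ \binom{n}{l} \geq \Big( \sigma_k \Big/ \binom{n}{k} \Big)^{l/k}
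\quad {\rm for}\ \ 1 \leq l \leq k .
$$
The right-hand side is a positive constant, so $U$ is also closed, and $U = M$.
Thus $R = 2 \sigma_2 > 0$ on $M$, and Lemma~\ref{nonneg} applies.
Among the hypersurfaces listed there, only the generalized cylinders with $m \geq k$ have $\sigma_k \neq 0$.
\end{proof}

\end{document}
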